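\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\tc}{\tau_{\mathrm c}}

\title{A Short Proof of the Spectral Mantel Theorem\\ for Quantum Transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Song proved that, among triangle-free graphs of large order $n$, the
balanced complete bipartite graph uniquely maximizes the average quantum
transition probability at time $\tau/n$ when $0<\tau<\tc\approx3.79099$,
and that this threshold is sharp. His proof uses a computer-verified flag
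algebra certificate, graphon stability, and vertex cloning. We give a
short proof of this theorem and of its graphon version that uses none of
these. It rests on a lower bound for the four-cycle density, convexity,
and the Cauchy--Schwarz inequality. The argument applies to every
$n\ge6$ and includes the time $\tau=\tc$, which was left open for finite
graphs.
\end{abstract}

\section{Introduction}\label{sec:intro}

By Mantel's theorem \cite{Mantel}, the graph
$T_2(n)=K_{\lfloor n/2\rfloor,\lceil n/2\rceil}$ has more edges than any
other triangle-free graph of order $n$. Nosal \cite{Nosal} found a
spectral strengthening: no eigenvalue of a triangle-free graph with $m$
edges exceeds $\sqrt m$. Song \cite{Song} recently obtained a theorem of
the same kind for an objective that involves the whole spectrum.

That objective comes from the continuous-time quantum walk \cite{FG}. On
a graph with adjacency matrix $A$, a walk started at $u$ is found at $v$
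after time $t$ with probability $|(\e^{-\ii tA})_{vu}|^2$. Song determined
how long, on the scale $t=\tau/n$, the graph $T_2(n)$ remains the
triangle-free graph on which the walk is most likely to be found away
from its start. The purpose of this paper is to prove his theorem by a
short argument that can be checked by hand.

\subsection{The finite extremal theorem}

For a graph $G$ of order $n\ge2$ with adjacency matrix $A$, put
\[
 F_G(t)=\frac1{n(n-1)}\sum_{u\ne v}|(\e^{-\ii tA})_{vu}|^2 .
\]
The critical time $\tc\approx3.79099$ is the unique positive root of
$\tau=4\sin(\tau/2)$.

\begin{theorem}\label{thm:finite}
If $n\ge6$ and $0<\tau\le\tc$, then every triangle-free graph
$G\not\cong T_2(n)$ of order $n$ satisfies
\[
 F_G(\tau/n)<F_{T_2(n)}(\tau/n).
\]
If $\tau>\tc$ is fixed, then for all sufficiently large $n$ some
triangle-free graph $G$ of order $n$ satisfies
$F_G(\tau/n)>F_{T_2(n)}(\tau/n)$.
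\end{theorem}

In \cite[Theorem~1.1]{Song}, the first assertion is proved for $\tau$ in
a compact set $I\subset(0,\tc)$ and $n\ge n_0(I)$, with $n_0(I)$
unspecified. The second assertion is the same as here. Thus
Theorem~\ref{thm:finite} contains that result with $n_0(I)=6$. The case
$\tau=\tc$ answers \cite[Problem~9.2]{Song} affirmatively.

\subsection{The graphon theorem}

We use the terminology of \cite{Lovasz}. For a graphon $W$, that is, a
symmetric measurable map $[0,1]^2\to[0,1]$, let $t(H,W)$ be the
homomorphism density of a graph $H$. Call $W$ triangle-free when
$t(K_3,W)=0$. The limiting objective introduced in \cite{Song} is
\begin{equation}\label{eq:series}
 \Phi_\tau(W)=\tau^2t(K_2,W)
 +2\sum_{k\ge2}\frac{(-1)^{k+1}\tau^{2k}}{(2k)!}\,t(C_{2k},W).
\end{equation}
Let $B_1$ be the graphon equal to $1$ between the two halves of $[0,1]$
and to $0$ inside them. On the way to Theorem~\ref{thm:finite} we also
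reprove the following result.

\begin{theorem}[{Song \cite[Theorem~1.2]{Song}}]\label{thm:graphon}
If $0\le\tau\le\tc$, then every triangle-free graphon $W$ satisfies
\[
 \Phi_\tau(W)\le\Phi_\tau(B_1)=4\Bigl(1-\cos\frac\tau2\Bigr).
\]
For $0<\tau\le\tc$, equality holds only if $W$ is weakly isomorphic to
$B_1$. For each $\tau>\tc$, some triangle-free graphon violates the
inequality.
\end{theorem}

\subsection{Earlier work and proof strategy}

The only earlier proofs of these theorems that we know are those in
\cite{Song}. There the graphon bound comes from Hermite interpolation, a
four-vertex identity, and a six-vertex flag algebra inequality verified
by computer. The finite theorem is then deduced through stability, random
sampling, variation of the vertex measure, cloning, the
Andr\'asfai--Erd\H{o}s--S\'os theorem, and edge completion.

We replace both stages. For the first, we compress the spectrum into two
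numbers,
\[
 r=\lambda_1^2,\qquad w=\Bigl(\sum_{j\ge2}\lambda_j^4\Bigr)^{1/2},
\]
and prove that $r+w\ge2p-\frac12$ for a triangle-free graphon of edge
density $p$. Convexity turns this into the bound on $\Phi_\tau$. For the
second stage, Cauchy--Schwarz bounds $F_G$ by an increasing function of
$\Phi_\tau$. That bound is attained by $T_2(n)$ when $n$ is even, so the
even case follows at once. When $n$ is odd it misses by an explicit small
amount, which is less than the loss caused by one missing edge.

Several ingredients are known. The spectral form \eqref{eq:spectral} and
the value \eqref{eq:turan} are in \cite{Song}. The Cauchy--Schwarz bound
for the return probability was used by M\"ulken and Blumen \cite{MB}.
Lemma~\ref{lem:c4} combines the walk inequality of Mulholland--Smith
\cite{MS} and Blakley--Roy \cite{BR} with the expansion of the induced
$2K_2$ density, which is one of the five terms of the identity in
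\cite[Lemma~4.5]{Song}. For related four-cycle counts in triangle-free
graphs, see \cite{EFPS,Razborov}. Our use of the vanishing third moment
adapts the usual proof of Nosal's inequality. All of these steps are
proved below. Apart from basic spectral theory, we quote only Mantel's
theorem and Erd\H{o}s's refinement of it for nonbipartite graphs.

Section~\ref{sec:transport} expresses the two objectives spectrally, and
Section~\ref{sec:moments} contains the scalar and moment inequalities.
Theorem~\ref{thm:graphon} is proved in Section~\ref{sec:graphon} and
Theorem~\ref{thm:finite} in Section~\ref{sec:finite}.
Section~\ref{sec:further} ends with a question.

\section{From transport to the spectrum}\label{sec:transport}

\subsection{The spectral representation}

Let $W$ be a graphon and $p=t(K_2,W)$. The integral operator with kernel
$W$ is self-adjoint and Hilbert--Schmidt. List its nonzero eigenvalues
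with multiplicity as $\lambda_1,\lambda_2,\dots$, with the largest first,
adding zeros if the list is finite. Then
\begin{equation}\label{eq:moments}
 \lambda_1\ge p,\qquad
 \sum_j\lambda_j^2=\int W^2\le p,\qquad
 \sum_j\lambda_j^k=t(C_k,W)\quad(k\ge3).
\end{equation}
The first relation holds because the constant function has Rayleigh
quotient $p$. For the others, see \cite[Section~7.5]{Lovasz}.

Fix $\tau>0$, and for $y\ge0$ define
\[
 h(y)=\tau^2y-2\bigl(1-\cos(\tau\sqrt y)\bigr),\qquad
 g(y)=\tau^2y-2h(y)=4\bigl(1-\cos(\tau\sqrt y)\bigr)-\tau^2y .
\]
Substituting \eqref{eq:moments} into \eqref{eq:series} gives an
absolutely convergent double series, and summing over $k$ first yields
\begin{equation}\label{eq:spectral}
 \Phi_\tau(W)=\tau^2p-\sum_jh(\lambda_j^2).
\end{equation}

A graph $G$ with $n$ vertices and $m$ edges has a $\{0,1\}$-valued step
graphon $W_G$, whose nonzero eigenvalues are those of $A/n$. In this case
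$\sum_j\lambda_j^2=p=2m/n^2$. Writing $\Phi_\tau(G)$ for
$\Phi_\tau(W_G)$, we obtain
\begin{equation}\label{eq:trace}
 \Phi_\tau(G)=2\sum_j\bigl(1-\cos(\tau\lambda_j)\bigr)
 =2\Tr\bigl(\Id-\cos(\tau A/n)\bigr).
\end{equation}
In particular, $\Phi_\tau(B_1)=\Phi_\tau(K_2)=4(1-\cos(\tau/2))$.

\subsection{The finite objective}

It is convenient to work with $S(G)=n(n-1)F_G(\tau/n)$.

\begin{lemma}\label{lem:cs}
Let $G$ have order $n\ge2$, and put $c_u=(\Id-\cos(\tau A/n))_{uu}$. Then
\begin{equation}\label{eq:cs}
 S(G)\le\Phi_\tau(G)-\sum_uc_u^2
 \le\Phi_\tau(G)-\frac{\Phi_\tau(G)^2}{4n},
\end{equation}
and the first inequality is an equality if $G$ is bipartite. For
$T=T_2(n)$ and $\mu=\lfloor n^2/4\rfloor/n^2$,
\begin{equation}\label{eq:turan}
 \Phi_\tau(T)=4\bigl(1-\cos(\tau\sqrt\mu)\bigr)=\tau^2\mu+g(\mu),
 \qquad
 S(T)=\Phi_\tau(T)-\frac{\Phi_\tau(T)^2}{16n\mu}.
\end{equation}
\end{lemma}

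\begin{proof}
The matrix $U=\e^{-\ii\tau A/n}$ is unitary, and
$\operatorname{Re}U_{uu}=1-c_u$. Hence
\[
 S(G)=\sum_u\bigl(1-|U_{uu}|^2\bigr)\le\sum_u(2c_u-c_u^2).
\]
If $G$ is bipartite, odd powers of $A$ have zero diagonal, so $U_{uu}$ is
real and equality holds. By \eqref{eq:trace},
$2\sum_uc_u=\Phi_\tau(G)$, and Cauchy--Schwarz completes \eqref{eq:cs}.

In $K_{a,b}$, a vertex $u$ in the class of size $a$ has
$(A^{2k})_{uu}=(ab)^k/a$ for $k\ge1$. Thus
$c_u=(1-\cos(\tau\sqrt{ab}/n))/a$, and likewise in the other class.
Summing $c_u$ and $c_u^2$ over the vertices of $T$ gives
\eqref{eq:turan}.
\end{proof}

\section{Scalar estimates and triangle-free moment inequalities}
\label{sec:moments}

\subsection{The scalar functions}

\begin{lemma}\label{lem:scalar}
We have $14<\tc^2<16$, and $\tau>4\sin(\tau/2)$ for all $\tau>\tc$. If
$0<\tau\le\tc$, then
\begin{enumerate}
\item[\textup{(i)}] $h$ is increasing and convex on $[0,\frac14]$;
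\item[\textup{(ii)}] $h(y)/y^2$ is decreasing on $(0,\frac14]$;
\item[\textup{(iii)}] $g'(y)\ge\frac{14}5\tau^2(\frac14-y)$ on
 $[0,\frac14]$, so $g$ is strictly increasing there.
\end{enumerate}
\end{lemma}

\begin{proof}
Let
\[
 \sigma(u)=\frac{\sin\sqrt u}{\sqrt u}
 =1-\frac u6+\frac{u^2}{120}-\frac{u^3}{5040}+\cdots .
\]
On $[0,4]$, the series for $\sigma$ and $\sigma'$ alternate with terms of
decreasing size. Hence
$\sigma'(u)\le-\frac16+\frac u{60}\le-\frac1{10}$ there, and the four
displayed terms give $\sigma(7/2)>0.51$. Also $\sigma(u)<\frac12$ for
$u\ge4$. Since $4\sin(\tau/2)/\tau=2\sigma(\tau^2/4)$, the first sentence
of the lemma follows, and $\sigma(\tc^2/4)=\frac12$.

Part (i) holds because $h'(y)=\tau^2(1-\sigma(\tau^2y))$. Taylor's formula
with integral remainder for the cosine gives
\[
 \frac{h(y)}{y^2}=\frac{\tau^4}3\int_0^1(1-v)^3\cos(v\tau\sqrt y)\,dv,
\]
which proves (ii), as $\tau\sqrt y<\pi$. For (iii), note that
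$g'(y)=\tau^2(2\sigma(\tau^2y)-1)$ and
\[
 \sigma(\tau^2y)\ge\sigma(\tc^2y)
 \ge\frac12+\frac{\tc^2}{10}\Bigl(\frac14-y\Bigr).\qedhere
\]
\end{proof}

\subsection{The four-cycle density}

\begin{lemma}\label{lem:c4}
A triangle-free graphon $W$ of edge density $p$ satisfies
$t(C_4,W)\ge p^2\bigl(2p-\frac12\bigr)$.
\end{lemma}

\begin{proof}
Write $W_{ij}=W(x_i,x_j)$ and $d_i=\int W(x_i,x)\,dx$. Let
$z=\int W_{12}d_1d_2$ be the density of the path with three edges. We
expand
\[
 \int W_{12}W_{34}(1-W_{13})(1-W_{14})(1-W_{23})(1-W_{24})\ge0 .
\]
If two of the pairs $13,14,23,24$ share an index, they form a triangle
with $12$ or $34$, so every term containing both has integral zero. The
remaining terms use no pair, one pair, or two disjoint pairs. Therefore
\[
 p^2-4z+2t(C_4,W)\ge0 .
\]
It remains to show that $z\ge p^3$. This is the walk inequality of
\cite{MS,BR}, and we recall its standard proof by H\"older's inequality
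(see \cite[Chapter~5]{Zhao}). Integrating over the set where $d_1d_2>0$,
outside which $W_{12}=0$ almost everywhere, we have
\[
 p=\int(W_{12}d_1d_2)^{1/3}
 \Bigl(\frac{W_{12}}{d_1}\Bigr)^{1/3}
 \Bigl(\frac{W_{12}}{d_2}\Bigr)^{1/3}\le z^{1/3}.\qedhere
\]
\end{proof}

\subsection{Compressing the spectrum to two numbers}

As in the introduction, let $r=\lambda_1^2$ and
$w=(\sum_{j\ge2}\lambda_j^4)^{1/2}$, so that $r^2+w^2=t(C_4,W)$. The lower
bound in the next proposition is the main step of the paper.

\begin{proposition}\label{prop:key}
If $W$ is a triangle-free graphon of edge density $p$, then
$r\le p/2\le\frac14$, $w\le\frac14$, and
\[
 r+w\ge2p-\frac12 .
\]
\end{proposition}

\begin{proof}
Put $q=\sum_{j\ge2}\lambda_j^2$. By \eqref{eq:moments},
\begin{equation}\label{eq:chain}
 w\le q\le p-r\le p-p^2\le\frac14 .
\end{equation}
Since $\sum_j\lambda_j^3=0$, Cauchy--Schwarz gives
\[
 r^{3/2}=-\sum_{j\ge2}\lambda_j^3\le w\sqrt q .
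\]
We use this in two ways. From $w\le q$ we get $r\le q\le p-r$. Hence
$p^2\le r\le p/2$, and so $p\le\frac12$. From $q\le\frac14$ we get
\begin{equation}\label{eq:ratio}
 w\ge2r^{3/2}\ge2pr .
\end{equation}

Let $\eta=\frac12-p\ge0$ and $s=2p-\frac12\le\frac12$, and note that
$s+2\eta^2=2p^2$. Suppose that $r+w<s$. Since $s\le2p^2\le2r$, we have
$w<r<s$. Then \eqref{eq:ratio} gives $0<r-w\le2\eta r\le2\eta s$, and
\[
 2t(C_4,W)=(r+w)^2+(r-w)^2<s^2+4\eta^2s^2\le s(s+2\eta^2)=2p^2s .
\]
This contradicts Lemma~\ref{lem:c4}.
\end{proof}

\section{Proof of the graphon extremal theorem}\label{sec:graphon}

\begin{proposition}\label{prop:bound}
Let $0<\tau\le\tc$, and let $W$ be a triangle-free graphon of edge
density $p$. Then
\begin{equation}\label{eq:bound}
 \Phi_\tau(W)\le\tau^2(p-y)+g(y)
 \qquad\text{whenever }0\le y\le\frac{r+w}2 .
\end{equation}
In particular,
\begin{equation}\label{eq:density}
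 \Phi_\tau(W)\le\frac{\tau^2}4+g\bigl(\max\{p-\tfrac14,0\}\bigr).
\end{equation}
\end{proposition}

\begin{proof}
For $j\ge2$ we have $\lambda_j^2\le w\le\frac14$. If $w>0$, then
Lemma~\ref{lem:scalar}(ii) gives
$h(\lambda_j^2)\ge\lambda_j^4h(w)/w^2$. Summing yields
$\sum_{j\ge2}h(\lambda_j^2)\ge h(w)$, which is also true if $w=0$. By
Lemma~\ref{lem:scalar}(i),
\[
 \sum_jh(\lambda_j^2)\ge h(r)+h(w)\ge2h\Bigl(\frac{r+w}2\Bigr)
 \ge2h(y)=\tau^2y-g(y).
\]
Now \eqref{eq:spectral} gives \eqref{eq:bound}. By
Proposition~\ref{prop:key} we may take $y=\max\{p-\frac14,0\}$. Then
$p-y\le\frac14$, which proves \eqref{eq:density}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graphon}]
The case $\tau=0$ is trivial. Let $0<\tau\le\tc$. Since $p\le\frac12$ and
$g$ is strictly increasing on $[0,\frac14]$, \eqref{eq:density} gives
\begin{equation}\label{eq:strict}
 \Phi_\tau(W)\le\frac{\tau^2}4+g\Bigl(\frac14\Bigr)=\Phi_\tau(B_1),
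 \qquad\text{with strict inequality if }p<\frac12 .
\end{equation}

Suppose that $p=\frac12$. Proposition~\ref{prop:key} forces
$r=w=\frac14$, and then $w=q$ in \eqref{eq:chain}. So exactly one
$\lambda_j$ with $j\ge2$ is nonzero. It equals $-\frac12$, because the
cubes sum to zero. Since $\lambda_1=p$, the constant function is an
eigenfunction for $\lambda_1$. Thus
\[
 W(x_1,x_2)=\tfrac12-\tfrac12\phi(x_1)\phi(x_2)
\]
almost everywhere, where $\int\phi=0$ and $\int\phi^2=1$. The bounds
$0\le W\le1$ give $\lVert\phi\rVert_\infty\le1$. Hence $\phi$ takes each
of the values $\pm1$ on a set of measure $\frac12$, and $W$ is weakly
isomorphic to $B_1$.

Finally, fix $\tau>\tc$. Let $Q_k$ be $K_{k,k}$ with a perfect matching
removed. Its adjacency eigenvalues are $\pm(k-1)$, once each, and $\pm1$,
each $k-1$ times. By \eqref{eq:trace},
\begin{align*}
 \Phi_\tau(Q_k)
 &=4\Bigl(1-\cos\Bigl(\frac\tau2-\frac\tau{2k}\Bigr)\Bigr)
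   +4(k-1)\Bigl(1-\cos\frac\tau{2k}\Bigr)\\
 &=\Phi_\tau(B_1)+\frac\tau{2k}\Bigl(\tau-4\sin\frac\tau2\Bigr)+O(k^{-2}).
\end{align*}
By Lemma~\ref{lem:scalar}, this exceeds $\Phi_\tau(B_1)$ for large $k$.
\end{proof}

\section{Exact finite maximizers through the critical time}
\label{sec:finite}

For odd $n$, we need a gap between $T_2(n)$ and its competitors. We use
the following bound of Erd\H{o}s \cite{Erdos}: a nonbipartite
triangle-free graph of order $n$ has at most $(n-1)^2/4+1$ edges. (A
shortest odd cycle has length $\ell\ge5$ and no chord, and every other
vertex has at most two neighbors on it. By Mantel's theorem there are at
most $\ell+2(n-\ell)+(n-\ell)^2/4$ edges, which is largest for $\ell=5$.)

\begin{lemma}\label{lem:gap}
Let $n\ge7$ be odd and $0<\tau\le\tc$. If $G\not\cong T_2(n)$ is a
triangle-free graph of order $n$, then
\[
 \Delta:=\Phi_\tau(T_2(n))-\Phi_\tau(G)\ge\frac{2\tau^2}{n^3}.
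\]
\end{lemma}

\begin{proof}
Put $M=(n^2-1)/4$, so that $\mu=M/n^2=\frac14-\frac1{4n^2}$. By Mantel's
theorem, $G$ has $m\le M-1$ edges. Let $p,r,w$ refer to $W_G$.

Suppose first that $G$ is bipartite, with classes $X,Y$ of sizes
$1\le a\le b$. Let $k_v$ be the number of nonneighbors in $X$ of a vertex
$v\in Y$, so that $\sum_{v\in Y}k_v=ab-m$. The spectrum of $A$ is
symmetric, so $w\ge r$ and $A^2$ has largest eigenvalue $n^2r$. As in
Hofmeister's bound \cite{Hofmeister}, we take a Rayleigh quotient of
$A^2$, here at the indicator vector of $X$. Using $k_v^2\ge k_v$, we get
\[
 n^2r\ge\frac1a\sum_{v\in Y}(a-k_v)^2
 \ge m-\Bigl(1-\frac1a\Bigr)(ab-m)
 \ge m-\Bigl(1-\frac2n\Bigr)(M-m).
\]
Therefore $n^2(\mu+r-p)=M+n^2r-2m\ge2(M-m)/n\ge2/n$. Apply
\eqref{eq:turan}, and \eqref{eq:bound} with $y=r$. Since
$r\le p/2\le\mu$ and $g$ is increasing,
\[
 \Delta\ge\tau^2(\mu+r-p)+g(\mu)-g(r)\ge\frac{2\tau^2}{n^3}.
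\]

If $G$ is not bipartite, Erd\H{o}s's bound gives $p\le\frac12-\theta$,
where $\theta=\frac1n-\frac5{2n^2}$ lies between $\frac1{4n^2}$ and
$\frac14$. By \eqref{eq:turan}, \eqref{eq:density}, and integration of
Lemma~\ref{lem:scalar}(iii),
\[
 \Delta\ge g(\mu)-g\Bigl(\frac14-\theta\Bigr)-\frac{\tau^2}{4n^2}
 \ge\frac{\tau^2}{n^2}
 \left[\frac75\Bigl(n^2\theta^2-\frac1{16n^2}\Bigr)-\frac14\right].
\]
For $n\ge7$ we have
$n^2\theta^2-\frac1{16n^2}\ge(\frac9{14})^2-\frac1{784}>\frac25$. The
square bracket thus exceeds $\frac{31}{100}>\frac2n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $n\ge6$ and $0<\tau\le\tc$. Write $T=T_2(n)$, let $G\not\cong T$ be
triangle-free of order $n$, and put $\Delta=\Phi_\tau(T)-\Phi_\tau(G)$.
Then $\Delta>0$. For even $n$ this follows from Mantel's theorem and
\eqref{eq:strict}, since $\Phi_\tau(T)=\Phi_\tau(B_1)$. For odd $n$ it
follows from Lemma~\ref{lem:gap}.

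As $\tau/4<\pi/3$, formula \eqref{eq:turan} gives
$0\le\Phi_\tau(T)\le8\sin^2(\tau/4)\le\min\{6,2\tau\}$. Hence, by
Lemma~\ref{lem:cs},
\begin{align*}
 S(T)-S(G)
 &\ge\Delta\Bigl(1-\frac{\Phi_\tau(T)+\Phi_\tau(G)}{4n}\Bigr)
   -\frac{\Phi_\tau(T)^2}{4n}\Bigl(\frac1{4\mu}-1\Bigr)\\
 &\ge\Delta\Bigl(1-\frac3n\Bigr)
   -\frac{\tau^2}n\Bigl(\frac1{4\mu}-1\Bigr).
\end{align*}
If $n$ is even, then $4\mu=1$ and the last expression is positive. If $n$
is odd, then $n\ge7$, and by Lemma~\ref{lem:gap} it is at least
\[
 \frac{8\tau^2}{7n^3}-\frac{\tau^2}{n(n^2-1)}>0 .
\]
This proves the first assertion.

Now fix $\tau>\tc$, and choose $k$ with $\Phi_\tau(Q_k)>\Phi_\tau(B_1)$ as
in Section~\ref{sec:graphon}. For $n\ge2k$, form a bipartite graph $G_n$
of order $n$ by replacing each vertex of $Q_k$ with
$\ell=\lfloor n/(2k)\rfloor$ nonadjacent copies and adding $n-2k\ell$
isolated vertices. Its nonzero adjacency eigenvalues are $\ell$ times
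those of $Q_k$, so $\Phi_\tau(G_n)\to\Phi_\tau(Q_k)$ by \eqref{eq:trace}.
The numbers $c_u$ vanish at the added vertices and, by symmetry, are
equal at all the others. Lemma~\ref{lem:cs} therefore gives
\[
 S(G_n)=\Phi_\tau(G_n)-\frac{\Phi_\tau(G_n)^2}{8k\ell}
 \longrightarrow\Phi_\tau(Q_k),
 \qquad
 S(T_2(n))\longrightarrow\Phi_\tau(B_1).
\]
Hence $S(G_n)>S(T_2(n))$ for all large $n$.
\end{proof}

\section{A further extremal question}\label{sec:further}

Song also proves $L^1$ stability, solves the bipartite problem, and shows
that just after $\tc$ the optimal triangle-free graphon is a constant
multiple of $B_1$. We have not reproved those results. The last of them
suggests a sharpening of Proposition~\ref{prop:key}. The graphon $2pB_1$
has edge density $p$ and $r+w=2p^2$, which exceeds our lower bound by
$2(\frac12-p)^2$. The inequality $r+w\ge2p^2$ does not hold at every
density: the pentagon has $p=\frac25$ and
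$r+w=(4+\sqrt{14})/25<\frac8{25}$.

\begin{problem}
For which $p$ does every triangle-free graphon of edge density $p$
satisfy $r+w\ge2p^2$?
\end{problem}

\end{document}
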